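\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{A Short Construction of Positive Sectional Curvature on $S^2\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo, Fang, and Lu that
$S^2\times S^3$ carries a metric of positive sectional curvature. On the
circle bundle $S^2\times\SO(3)$ over $S^2\times S^2$, we take a homogeneous
metric with fibers of length $2\pi\eps$ and add $\eps^5$ times an explicit
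polynomial tensor. One Cheeger deformation, performed last, gives positive
curvature for all small $\eps$. As in the original proof, the gain comes from
the Gauss equation. Postponing the Cheeger deformation lets us compute over
the round product and replaces the minimization over nearby planes by a direct
estimate.
\end{abstract}

\section{Introduction}

Closed manifolds of positive sectional curvature are hard to construct, and
most attempts begin with a metric of nonnegative curvature; see the
survey~\cite{Ziller2007}. On a product of round spheres, the task is to
remove the flat mixed planes without making nearby planes negatively curved.

The deformation introduced by Cheeger~\cite{Cheeger} removes many of these
planes. For the diagonal action of $\SO(3)$ on $S^2\times S^2$,
M\"uter~\cite{Muter} found that the remaining ones are tangent to totally
geodesic flat tori; see also~\cite{Ziller2009}. Such tori obstruct an
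improvement at first order~\cite{Strake}. On $S^2\times S^3$,
Wilking~\cite{Wilking} obtained positive curvature on an open dense set.

Recently, Brendle and Hung~\cite{BH} produced positive curvature on
$S^2\times S^2$ by a third-order perturbation, and Fang and Wu~\cite{FW} gave
a second-order construction. Following the work of Brendle and Hung, Guo,
Fang, and Lu~\cite{GFL} established the theorem that we reprove here.

\begin{theorem}[Guo--Fang--Lu]\label{thm:main}
There is a smooth Riemannian metric on $S^2\times S^3$ all of whose sectional
curvatures are positive.
\end{theorem}

Two later papers contain this theorem in stronger results, which we do not
recover. Ottenburger~\cite{Ott} treats all circle bundles over
$S^2\times S^2$ with both Chern numbers nonzero, using an interpolation for
the Codazzi equations and a second-order correction. Jiang~\cite{Jiang}
obtains a metric with a free isometric $\mathrm{Sp}(1)$-action. He uses an
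anisotropic Cheeger deformation and two perturbations, and computes the second
variation after minimizing over nearby planes.

Our source of positive curvature is the one discovered in~\cite{GFL}. A
tensor whose restriction to each flat is parallel and trace-free, and which
rotates along short circle fibers, makes the flats saddle-shaped while leaving
them intrinsically flat. The Gauss equation then gives positive ambient
curvature, and the Codazzi equation controls the tilt toward the fiber.
Applying the Cheeger deformation on the total space, and bounding the first
variation by the distance to the flat planes, are also features of~\cite{Ott}.

The main difference is the order of the steps. The three proofs above perturb
a metric that has already been Cheeger deformed. We perturb a homogeneous
metric and deform afterward, so the curvature of the deformed metric is never
computed: O'Neill's inequality suffices. The curvature form of our connection
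is parallel, which eliminates the corrected connection of~\cite{GFL} and the
estimates in the Cheeger parameter. Tying the size of the perturbation to the
fiber length makes every error small relative to one sum of squares. This
eliminates the normal Hessian, the bounds on third derivatives, and the
minimization lemma. Finally, our bundle is $S^2\times\SO(3)$ by definition,
so no classification of five-manifolds is needed.

\medskip
\noindent\textbf{The role of AI in this proof.}
The argument was found and written by an AI assistant, starting
from~\cite{GFL}. No step relies on machine computation.

\medskip
\noindent\textbf{Paper organization.}
Section~\ref{sec:prelim} describes the bundle and recalls Cheeger's
construction. Section~\ref{sec:construction} defines the metric and reduces
Theorem~\ref{thm:main} to one inequality. Sections~\ref{sec:flats}
and~\ref{sec:curvature} study the flats and the curvature tensor, and
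Section~\ref{sec:positivity} proves the inequality.

\section{Preliminaries}\label{sec:prelim}

For a metric $G$, we put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Rm(X,Y,Z,W)=G(R(X,Y)Z,W)$. Thus $\Rm(X,Y,Y,X)$ is the numerator of the
sectional curvature. For $a\in\R^3$, let $\hat a\in\mathfrak{so}(3)$ be the
map $x\mapsto a\times x$.

\subsection{The circle bundle}

Let $P=S^2\times\SO(3)$, with points $(p,A)$, and set $p_1=p$ and $p_2=Ap$.
The map $(p_1,p_2):P\to S^2\times S^2$ is a principal circle bundle for the
action $(p,A)\mapsto(p,Ae^{\tau\hat p})$. Denote the generator of this action
by $V$. The group $\SO(3)\times\SO(3)$ acts transitively on $P$ by
\[
 (\gamma_1,\gamma_2)\cdot(p,A)=(\gamma_1p,\gamma_2A\gamma_1^{-1}),
\]
sending $p_i$ to $\gamma_ip_i$. Let $g$ be the pullback to $P$ of the product
of the unit round metrics, and let $\omega_1,\omega_2$ be the pullbacks of the
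two area forms.

Define a one-form by $\theta(\dot p,A\hat w)=\langle w,p\rangle$. It is
invariant under $\SO(3)\times\SO(3)$, and $\theta(V)=1$. The action field $K$
of $(\hat a_1,\hat a_2)$ satisfies
$\theta(K)=\langle a_2,p_2\rangle-\langle a_1,p_1\rangle$. By Cartan's formula,
\[
 \iota_K\dd\theta=\langle a_1,\dd p_1\rangle-\langle a_2,\dd p_2\rangle
 =\iota_K(\omega_1-\omega_2).
\]
These fields span $TP$. Hence $\theta$ is a connection with curvature
\[
 \Omega=\dd\theta=\omega_1-\omega_2 .
\]
This form is parallel on the base. We call $\cH=\ker\theta$ the horizontal
distribution; for $X\in\cH$ one has $|\iota_X\Omega|_g=|X|_g$.

We shall use the $\R^3$-valued one-forms
\[
 u_i=p_i\times\dd p_i,\qquad u=u_1+u_2 .
\]
The pair $(u_1,u_2)$ identifies $(\cH,g)$ isometrically with
$p_1^\perp\oplus p_2^\perp$, and we write horizontal vectors in these
components. Note that $u_i(X)\times u_i(Y)=\omega_i(X,Y)\,p_i$.

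\subsection{The Cheeger deformation}

Let $G$ be a metric on $P$ invariant under the diagonal subgroup $\SO(3)$, and
let $a^*$ be the action field of $(\hat a,\hat a)$. Define $\mu:TP\to\R^3$ by
$\langle\mu(Z),a\rangle=G(Z,a^*)$. The following is a standard consequence of
Cheeger's construction~\cite{Cheeger,Muter}.

\begin{lemma}\label{lem:cheeger}
Suppose that every tangent two-plane of $P$ has a basis $X,W$ with
\begin{equation}\label{eq:goal}
 \Rm(X,W,W,X)+\tfrac14|\mu(X)\times\mu(W)|^2>0 .
\end{equation}
Then $P$ has a metric of positive sectional curvature.
\end{lemma}

\begin{proof}
Give $\SO(3)$ the bi-invariant metric with $|\hat a|=|a|$, which has constant
curvature $1/4$, and identify its Lie algebra with $\R^3$. The fibers of
\[
 P\times\SO(3)\to P,\qquad(z,\gamma)\mapsto\gamma^{-1}z,
\]
are the orbits of the free isometric left action of $\SO(3)$ on both factors.
The map is therefore a Riemannian submersion onto a new metric on $P$. At
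$(z,1)$ the fiber is tangent to the vectors $(a^*,a)$, so its orthogonal
complement consists of the vectors $(Z,-\mu(Z))$. The left side
of~\eqref{eq:goal} is the curvature numerator of the product metric on
$(X,-\mu(X))$ and $(W,-\mu(W))$. Thus all planes in this complement are
positively curved. By O'Neill's formula~\cite{ONeill}, a plane in the base of a
Riemannian submersion has at least the curvature of its lift orthogonal to the
fiber.
\end{proof}

\section{The metric construction}\label{sec:construction}

A prime will denote the Lie derivative along $V$. Regarding $A$ as a
matrix-valued function on $P$, we have $A'=A\hat p$ and $A''=A\hat p^{\,2}$,
while $u_i'=0$. Let $h$ be the symmetric $2$-tensor with quadratic form
\begin{equation}\label{eq:h}
 h=\langle Au_1,u_1\rangle-\langle Au_2,u_2\rangle+2\langle A'u_1,u_2\rangle .
\end{equation}
It is smooth, and $h(V,\cdot)=0$. It is invariant under the diagonal
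$\SO(3)$, which rotates $u_1,u_2$ and conjugates $A,A'$.

\begin{theorem}\label{thm:construction}
For every sufficiently small $\eps>0$, the $\SO(3)$-invariant metric
\[
 G_\eps=g+\eps^2\theta^2+\eps^5h
\]
satisfies the hypothesis of Lemma~\ref{lem:cheeger}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:construction} and Lemma~\ref{lem:cheeger} give a positively
curved metric on $S^2\times\SO(3)$. Pull it back to the double cover
$S^2\times S^3$.
\end{proof}

The exponent $5$ is chosen for the following reason. We shall see that a
perturbation $sh$ gains $s^2/(4\eps^2)$ on the flats, which exceeds the errors
of order $s^2$. On planes containing $V$, it changes the curvature $\eps^2/4$
by $O(s/\eps^2)$. We therefore take $s$ small compared with $\eps^4$.

\section{The flats and nearby planes}\label{sec:flats}

Let $\cF$ be the compact manifold of $g$-orthonormal pairs $(X,Y)$ of
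horizontal vectors. Let $\cZ\subset\cF$ consist of the pairs spanning a plane
\[
 \Pi_b=\operatorname{span}\{(b,0),(0,b)\},\qquad |b|=1,\quad b\perp p_1,p_2 .
\]
These planes are tangent to the horizontal lifts of M\"uter's tori.

\begin{lemma}\label{lem:flats}
Each plane $\Pi_b\subset T_zP$ is tangent to a horizontal immersed surface
$\Sigma$, with coordinates $(x,y)$, such that:
\begin{enumerate}
\item For the ambient metric $g+\theta^2$, the fields $\partial_x,\partial_y$
are orthonormal and parallel along $\Sigma$.
\item The restrictions of $h$ and $h'$ to $\Sigma$ have constant matrices in
these coordinates, and the matrix of $h'$ has determinant $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $\Sigma$ by $(x,y)\mapsto(e^{x\hat b},e^{y\hat b})\cdot z$. Both
$p_1$ and $p_2$ remain orthogonal to $b$. The formula for $\theta(K)$ shows
that $\Sigma$ is horizontal, and $\partial_x=(b,0)$, $\partial_y=(0,b)$.
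Straight lines in the $(x,y)$-plane map to horizontal lifts of geodesics of
$S^2\times S^2$, hence to geodesics of $g+\theta^2$. Polarization gives~(1).

Set $c_1=\langle Ab,b\rangle$ and $c_2=\langle A'b,b\rangle$. Along $\Sigma$,
both $A$ and $A'$ are multiplied by $e^{y\hat b}$ on the left and by
$e^{-x\hat b}$ on the right, so $c_1,c_2$ are constant. Since $A''b=-Ab$,
formula~\eqref{eq:h} gives
\[
 h|_\Sigma=\begin{pmatrix}c_1&c_2\\c_2&-c_1\end{pmatrix},\qquad
 h'|_\Sigma=\begin{pmatrix}c_2&-c_1\\-c_1&-c_2\end{pmatrix}.
\]
The vectors $Ab$ and $A'b=A(p\times b)$ form an orthonormal basis of
$p_2^\perp$, which contains $b$. Thus $c_1^2+c_2^2=1$, proving~(2).
\end{proof}

To pass from $\cZ$ to arbitrary pairs, define a function on $\cF$ by
\[
 \delta=|\omega_1(X,Y)|+|\omega_2(X,Y)|+|u(X)\times u(Y)| .
\]

\begin{lemma}\label{lem:distance}
If a smooth function $f$ on $\cF$ vanishes on $\cZ$, then $|f|\leq C\delta$
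for some constant $C$.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $\cF$ invariant under the action of $\mathrm O(2)$
by changes of basis. Since $f$ is Lipschitz, it suffices to show that the
distance from $(X,Y)$ to $\cZ$ is $O(\delta)$.

Both this distance and $\delta$ are $\mathrm O(2)$-invariant. We may thus
assume that $X,Y$ diagonalize the form $|u_1|^2$ on their span, with
$|u_1(X)|\geq|u_1(Y)|$. They also diagonalize $|u_2|^2=g-|u_1|^2$. Write
\[
 |u_1(X)|=\cos\alpha,\quad|u_2(X)|=\sin\alpha,\quad
 |u_1(Y)|=\sin\beta,\quad|u_2(Y)|=\cos\beta,
\]
with $\alpha,\beta\in[0,\pi/2]$. Our ordering gives $\alpha+\beta\leq\pi/2$, so
\[
 \delta\geq\cos\alpha\sin\beta+\sin\alpha\cos\beta
 =\sin(\alpha+\beta)\geq\tfrac2\pi(\alpha+\beta).
\]
Hence $(X,Y)$ is within $O(\delta)$ of a pair $((b_1,0),(0,b_2))$ at the same
point, where $b_i\in p_i^\perp$ are unit vectors. Since
$|u(X)\times u(Y)|\leq\delta$, it follows that $|b_1\times b_2|=O(\delta)$.
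Some rotation $\gamma$ through an angle $O(\delta)$ therefore takes $b_2$ to
$\pm b_1$. The action of $(1,\gamma)$ on $\cF$ moves $((b_1,0),(0,b_2))$ a
distance $O(\delta)$, to the pair $((b_1,0),(0,\pm b_1))\in\cZ$.
\end{proof}

\section{The perturbed metric and its curvature}\label{sec:curvature}

In this section $G=g+\eps^2\theta^2+sh$, where $0<\eps\leq1$ and $s$ lies in a
fixed small interval about $0$. The field $U=V/\eps$ is a unit normal to
$\cH$. From now on, the constants in $O(\cdot)$ depend only on the fixed
tensors $g,\theta,h$. For $(X,Y)\in\cF$, put
\[
 \Delta=h'(X,X)h'(Y,Y)-h'(X,Y)^2 .
\]

\begin{lemma}\label{lem:curvature}
There are functions $k_s,m_s$ on $\cF$, jointly smooth in $(s,X,Y)$ and
independent of $\eps$, such that
\begin{align}
 \Rm(X,Y,Y,X)&=k_s-\frac{s^2}{4\eps^2}\Delta-\frac{3\eps^2}4\Omega(X,Y)^2,
   \label{eq:gauss}\\
 \Rm(X,Y,U,X)&=\frac{s}{2\eps}m_s+O(\eps|s|),\label{eq:codazzi}\\
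 \Rm(X,U,U,X)&=\frac{\eps^2}4+O\bigl(|s|/\eps^2\bigr).\label{eq:vertical}
\end{align}
Moreover, $k_0=\omega_1(X,Y)^2+\omega_2(X,Y)^2$, and the three functions
$\partial_sk_s|_{s=0}$, $m_0$, and $\Delta+1$ vanish on $\cZ$.
\end{lemma}

\begin{proof}
Let $B(Z,W)=G(\nabla_ZU,W)$. Since $G(U,\cdot)=\eps\theta$, the decomposition
of $B$ into symmetric and skew parts is
\begin{equation}\label{eq:B}
 B=\tfrac12\Lie_UG+\tfrac12\dd(\eps\theta)=\frac s{2\eps}h'+\frac\eps2\Omega .
\end{equation}
In particular, $B$ vanishes if either argument is $U$, and $\nabla_UU=0$. For
horizontal fields, write
\[
 \nabla_XY=D_XY-B(X,Y)U,\qquad D_XY\in\cH .
\]
The Koszul formula for three horizontal fields involves only $g+sh$. Thus $D$
is independent of $\eps$ and smooth in $s$. At $s=0$ it is the lift of the
Levi-Civita connection of $S^2\times S^2$.

Extend a pair $(X,Y)\in\cF$ by horizontal lifts of commuting fields on the
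base. Then $[U,X]=[U,Y]=0$ and $[X,Y]=-\eps\Omega(X,Y)U$. The definition of
curvature gives
\begin{align*}
 \Rm(X,Y,Y,X)={}&G(D_XD_YY-D_YD_XY,X)-B(X,X)B(Y,Y)\\
 &+B(X,Y)B(Y,X)+\eps\Omega(X,Y)B(Y,X).
\end{align*}
Substituting~\eqref{eq:B} yields~\eqref{eq:gauss}, with
\[
 k_s=(g+sh)(D_XD_YY-D_YD_XY,X)+\frac s2\,\Omega(X,Y)h'(X,Y).
\]
This expression does not involve $\eps$. Equation~\eqref{eq:gauss} with
$\eps=1$ shows that it is a smooth function of $s$ and the pair, independent of
the extensions. At $s=0$ it is the curvature of the round product, as
asserted.

The Ricci identity for $U$ reads
$\Rm(X,Y,U,X)=(\nabla_XB)(Y,X)-(\nabla_YB)(X,X)$. We may replace $\nabla$ by
$D$ here, because $B$ annihilates $U$. Since $D\Omega$ vanishes at $s=0$, it is
$O(|s|)$. This proves~\eqref{eq:codazzi}, with
\[
 m_s=(D_Xh')(Y,X)-(D_Yh')(X,X).
\]
Next, $\nabla_UU=0$ and $\nabla_UX=\nabla_XU$ give
\[
 \Rm(X,U,U,X)=-G(\nabla_U\nabla_XU,X)
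 =|B(X,\cdot)|_G^2-\frac{s}{2\eps^2}h''(X,X).
\]
Equation~\eqref{eq:vertical} follows from~\eqref{eq:B} and
$|\iota_X\Omega|_g=1$.

Finally, let $(X,Y)\in\cZ$, and let $\Sigma$ be the surface of
Lemma~\ref{lem:flats}. That lemma gives $\Delta=-1$. It also gives $m_0=0$,
because $h'|_\Sigma$ has constant coefficients in a frame that is parallel
at $s=0$. To treat $k_s$, take $\eps=1$. The metric induced on $\Sigma$ has
constant coefficients, so it is flat for every $s$. The second fundamental form
vanishes at $s=0$, so it is $O(|s|)$. The Gauss equation therefore gives
$\Rm(X,Y,Y,X)=O(s^2)$. Since $\Omega(X,Y)=0$, equation~\eqref{eq:gauss} implies
$k_s=O(s^2)$ at this pair.
\end{proof}

\section{Uniform positivity on all planes}\label{sec:positivity}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Apply Lemma~\ref{lem:distance} to the three functions that vanish on $\cZ$ in
Lemma~\ref{lem:curvature}. With Taylor's formula in $s$, this gives
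\[
 k_s=k_0+O(|s|\delta+s^2),\qquad m_s=O(\delta+|s|),\qquad\Delta=-1+O(\delta)
\]
on all of $\cF$. Also $|\Omega(X,Y)|\leq\delta$. For $s=\eps^5$,
equations~\eqref{eq:gauss}--\eqref{eq:vertical} become
\begin{equation}\label{eq:three}
\begin{aligned}
 \Rm(X,Y,Y,X)&=k_0+\tfrac14\eps^8+O(\eps^2\delta^2+\eps^5\delta+\eps^{10}),\\
 \Rm(X,Y,U,X)&=O(\eps^4\delta+\eps^6),\\
 \Rm(X,U,U,X)&=\tfrac14\eps^2+O(\eps^3).
\end{aligned}
\end{equation}

Every two-plane contains a horizontal $g$-unit vector $X$. If it also contains
$U$, the last line of~\eqref{eq:three} proves~\eqref{eq:goal} for small $\eps$.
Otherwise it has a basis $X$, $W=Y+tU$, with $(X,Y)\in\cF$ and $t\in\R$. Set
\[
 \rho=\max\{\delta,\ \eps|t|,\ \eps^4\}>0 .
\]
Add the three lines of~\eqref{eq:three} with weights $1$, $2t$, and $t^2$. The
errors are bounded by constant multiples of
\[
 \eps^2\delta^2,\quad\eps^5\delta,\quad\eps^{10},\quad
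 \eps^4\delta|t|,\quad\eps^6|t|,\quad\eps^3t^2,
\]
each of which is at most $\eps\rho^2$. Consequently,
\begin{equation}\label{eq:sum}
 \Rm(X,W,W,X)+\tfrac14|\mu(X)\times\mu(W)|^2=N+O(\eps\rho^2),
\end{equation}
where
\[
 N=\omega_1(X,Y)^2+\omega_2(X,Y)^2
 +\tfrac14\bigl(|\mu(X)\times\mu(W)|^2+\eps^2t^2+\eps^8\bigr)>0 .
\]

It remains to compare $\rho^2$ with $N$. For horizontal $Z$ we have
$g(Z,a^*)=\sum_i\langle\dd p_i(Z),a\times p_i\rangle=\langle u(Z),a\rangle$,
while $G_\eps(U,a^*)=\eps\theta(a^*)=\eps\langle p_2-p_1,a\rangle$. Hence
\[
 \mu(X)=u(X)+O(\eps^5),\qquad\mu(W)=u(Y)+O(\eps^5+\eps|t|),
\]
and therefore
\[
 |u(X)\times u(Y)|\leq|\mu(X)\times\mu(W)|+O(\eps^5+\eps|t|)=O(\sqrt N).
\]
The quantities $|\omega_i(X,Y)|$, $\eps|t|$, and $\eps^4$ are at most
$2\sqrt N$ by definition. Thus $\rho^2=O(N)$, and the right side
of~\eqref{eq:sum} is at least $(1-C\eps)N$, with $C$ independent of $\eps$,
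$t$, and $(X,Y)$. For all sufficiently small $\eps$, inequality~\eqref{eq:goal}
therefore holds on every plane.
\end{proof}

\begin{thebibliography}{GFL26}

\bibitem[BH26]{BH}
S.~Brendle and P.-K.~Hung,
\emph{A metric on $S^2\times S^2$ with positive sectional curvature},
arXiv:2608.19068, 2026.

\bibitem[Che73]{Cheeger}
J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature},
J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem[FW26]{FW}
Fang and Wu,
\emph{Positively curved metrics on $S^2\times S^2$ via 2nd variation},
arXiv:2612.15031, 2026.

\bibitem[GFL26]{GFL}
S.~Guo, E.~X.~Fang, and J.~Lu,
\emph{A metric with positive sectional curvature on $S^2\times S^3$},
arXiv:2608.22133, 2026.

\bibitem[Jia26]{Jiang}
X.~Jiang, \emph{Positive sectional curvature on $S^2\times S^3$ with full
isometry group $\mathrm{Sp}(1)$}, arXiv:2612.24891, 2026.

\bibitem[M\"ut87]{Muter}
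M.~M\"uter, \emph{Kr\"ummungserh\"ohende Deformationen mittels
Gruppenaktionen}, Ph.D. thesis, Universit\"at M\"unster, 1987.

\bibitem[O'N66]{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion},
Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem[Ott26]{Ott}
S.~S.~Ottenburger, \emph{Geometric deformations and topology in positive
sectional curvature}, arXiv:2612.13073, 2026.

\bibitem[Str87]{Strake}
M.~Strake, \emph{Curvature increasing metric variations},
Math. Ann. \textbf{276} (1987), 633--641.

\bibitem[Wil02]{Wilking}
B.~Wilking, \emph{Manifolds with positive sectional curvature almost
everywhere}, Invent. Math. \textbf{148} (2002), 117--141.

\bibitem[Zil07]{Ziller2007}
W.~Ziller, \emph{Examples of Riemannian manifolds with non-negative sectional
curvature}, Surveys in Differential Geometry XI, International Press, 2007,
63--102.

\bibitem[Zil09]{Ziller2009}
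W.~Ziller, \emph{On M.~Mueter's Ph.D. thesis on Cheeger deformations},
arXiv:0909.0161, 2009.

\end{thebibliography}

\end{document}
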